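\documentclass[12pt,a4paper]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{Uniform Bounds and Decay for Large Solutions of the Navier--Stokes
and Incompressible Porous Media Equations with Only Vertical Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that vertical viscosity alone propagates Sobolev regularity of
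every order uniformly in time for reflection-symmetric solutions of the
Navier--Stokes equations on $\R^2$ with polynomially weighted vorticity,
whatever the size of the data. The vorticity decays at the linear rate
$t^{-3/4}$. The same conclusions hold for the incompressible porous media
(IPM) equation with only vertical diffusion. This removes the smallness
assumptions from recent theorems of Paicu and Zhu. For IPM without
symmetry, we obtain a time-independent $H^1$ bound for arbitrary data
and, for localized data, $t^{-1/2}$ decay of the density and polynomial
bounds on all higher norms. The proofs compare the vertical velocity with
solutions of the one-dimensional viscous Burgers equation.
\end{abstract}

\section{Introduction}

Smooth planar Euler flows can create arbitrarily small scales
\cite{KS,CJ,Zlatos}. With the full Laplacian viscosity, a finite-energy
flow decays however large it is initially \cite{Schonbek,Wiegner}. When
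viscosity acts in one direction only, the known uniform bounds for higher
norms on $\R^2$ concern small data. We ask whether a single viscous
direction can also suppress the growth of derivatives in a large flow.

Our first system is
\begin{equation}\label{eq:NS}
\left\{
\begin{aligned}
&\partial_tu+u\cdot\nabla u-\nu\partial_y^2u=-\nabla p,
\qquad (x,y)\in\R^2,\quad t>0,\\
&\nabla\cdot u=0,\qquad u|_{t=0}=u_0.
\end{aligned}
\right.
\end{equation}
We write $u=(u^1,v)$ and $\omega=\partial_yu^1-\partial_xv$, so that
$\partial_t\omega+u\cdot\nabla\omega=\nu\partial_y^2\omega$. Since the
size of the data is not restricted, rescaling reduces every $\nu>0$ to
$\nu=1$, which we assume from now on.

Global well-posedness of \eqref{eq:NS} is known \cite{LZZ,ZW}. Uniform
$H^2$ bounds have been proved when the viscous direction is periodic
\cite{Dong,CG}, where a Poincar\'e inequality is available. On $\R^2$
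there are small-data theorems for fractional dissipation of lower order
\cite{WWZ,SWZ}; see \cite{WYZZ} for a discussion of the second-order
problem. The closest work is that of Paicu and Zhu \cite{PZ}, who
consider data with
\begin{equation}\label{eq:sym}
u_0^1(x,-y)=u_0^1(x,y),\qquad v_0(x,-y)=-v_0(x,y).
\end{equation}
They prove a uniform $H^2$ bound and the decay
$\|\omega(t)\|_{L^2}\leq C(1+t)^{-3m/(4m+4)}$ when
$\|u_0\|_{H^2}+\|\jp y^m\omega_0\|_{L^2}$ is small for some $m>2$, and a
uniform $H^3$ bound under a stronger smallness condition.

The obstacle for large data can be seen from the estimate
\[
\frac d{dt}\|\nabla^ku\|_{L^2}^2+\|\partial_y\nabla^ku\|_{L^2}^2
\leq C_k\|u\|_{L^\infty}^2\|\nabla^ku\|_{L^2}^2
\]
proved below. It requires $\|u\|_{L^\infty}\in L^2(0,\infty)$, while
energy and enstrophy give only $\|u\|_{L^\infty}\in L^4(0,\infty)$. In
\cite{PZ} the missing decay comes from the cancellation of vorticity
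across the axis $y=0$, and smallness prevents the vertical velocity from
interfering with it. Waiting until the energy is small does not restore
this situation. A vertical jet of speed $a$, length $L$ and width $w$ has
energy $a^2Lw$ and Reynolds number $aL$. A slender jet can therefore have
small energy and still carry vorticity away from the axis faster than
diffusion returns it.

In a slender flow, however, the pressure is negligible, and the
horizontal transport of $v$ vanishes where $v$ is maximal in $x$. Hence
$V=\sup_xv$ formally satisfies
\begin{equation}\label{eq:Burgers-intro}
\partial_tV+V\partial_yV\leq\partial_y^2V,\qquad V(t,0)=0.
\end{equation}
By the Hopf--Cole transformation, a solution of the Burgers equation on
a half-line with this boundary condition loses all of its mass, however
large the mass is. We justify this mechanism for the full system and
obtain the following result.

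\begin{theorem}[Large data for Navier--Stokes]\label{thm:NS}
Let $m>3/2$ and let $k\geq2$ be an integer. Suppose that
$u_0\in H^k(\R^2)$ is divergence free and satisfies \eqref{eq:sym}, and
that $\jp y^m\omega_0\in L^2(\R^2)$. Then the global solution
$u\in C([0,\infty);H^k(\R^2))$ of \eqref{eq:NS} satisfies
\begin{equation}\label{eq:NS-bound}
\sup_{t\geq0}\|u(t)\|_{H^k}^2
+\int_0^\infty\|\partial_yu(t)\|_{H^k}^2\,dt<\infty.
\end{equation}
Moreover, there is a constant $C$, depending on $u_0$, such that
\begin{equation}\label{eq:NS-decay}
\|\omega(t)\|_{L^2}\leq C(1+t)^{-\frac34},\qquad
\|u(t)\|_{L^2}\leq C(1+t)^{-\frac14}.
\end{equation}
\end{theorem}

On the half-plane $\R^2_+=\R\times(0,\infty)$, the theorem requires
neither smallness nor symmetry.

\begin{corollary}[The upper half-plane]\label{cor:half}
Consider \eqref{eq:NS} on $\R^2_+$ with $v=\partial_yu^1=0$ on $y=0$.
Let $u_0\in H^2(\R^2_+)$ be divergence free and satisfy these conditions,
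with $\jp y^m\omega_0\in L^2(\R^2_+)$ for some $m>3/2$. Then
\eqref{eq:NS-decay} and \eqref{eq:NS-bound} with $k=2$ hold on $\R^2_+$.
If $\omega_0\in C_c^\infty(\R^2_+)$, then \eqref{eq:NS-bound} holds for
every $k$.
\end{corollary}

\begin{remark}[Comparison with inviscid growth]
The exponent $3/4$ is that of the one-dimensional heat equation with odd
data. In \cite{PZ} it is reached for small data with a Gaussian weight.
If $u_0$ belongs to every $H^k$, interpolation gives
$\|\omega(t)\|_{H^j}\leq C_{j,\varepsilon}(1+t)^{-3/4+\varepsilon}$ for
all $j$ and all $\varepsilon>0$. This applies, at any amplitude and for
any $\nu>0$, to the data of Choi and Jeong \cite{CJ}, whose Euler
evolution has unbounded vorticity gradient.
\end{remark}

Our second system is the IPM equation with vertical diffusion,
\begin{equation}\label{eq:IPM}
\left\{
\begin{aligned}
&\partial_t\rho+u\cdot\nabla\rho-\partial_y^2\rho=0,
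\qquad (x,y)\in\R^2,\quad t>0,\\
&u=-\nabla p-(0,\rho),\qquad\nabla\cdot u=0,
\qquad\rho|_{t=0}=\rho_0.
\end{aligned}
\right.
\end{equation}
Without diffusion, Kiselev and Yao \cite{KY} showed that derivatives
cannot remain bounded for a class of compactly supported data that are
odd in $y$, and finite-time blow-up on the torus is the subject of the
preprints \cite{Dai,Zheng}. Global regularity for active scalars with
directional diffusion, with bounds that grow in time, is studied in
\cite{WXY,Ye}. For \eqref{eq:IPM}, a uniform $H^2$ bound is proved in
\cite{PZ} for small odd data with $\jp y^m\rho_0$ small in $L^2$, $m>2$.

There is no conserved enstrophy for \eqref{eq:IPM}. We find a substitute:
Darcy's law cancels the worst term in the $H^1$ estimate, and the
remaining terms are controlled by the $L^2$ dissipation. This step needs
no symmetry.

\begin{theorem}[General data for IPM]\label{thm:IPM-general}
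Let $k\geq2$ be an integer and $\rho_0\in H^k(\R^2)$. Then
\eqref{eq:IPM} has a unique solution $\rho\in C([0,\infty);H^k)$ with
$\partial_y\rho\in L^2_{\rm loc}([0,\infty);H^k)$. With an absolute
constant $C$, for all $t\geq0$,
\begin{equation}\label{eq:IPM-H1}
\|\nabla\rho(t)\|_{L^2}^2+\int_0^t\|\partial_y\nabla\rho\|_{L^2}^2\,ds
\leq e^{C\|\rho_0\|_{L^2}^2}\|\nabla\rho_0\|_{L^2}^2.
\end{equation}
If also $\jp y^m\rho_0\in L^2$ for some $m>3/2$, there are
$C,N,\kappa>0$, depending on $\rho_0$ and $k$, such that
\begin{equation}\label{eq:IPM-general}
\|\rho(t)\|_{L^2}^2\leq C(1+t)^{-\kappa},\quad
\|\rho(t)\|_{L^\infty}\leq C(1+t)^{-\frac12},\quad
\|\rho(t)\|_{H^k}\leq C(1+t)^N.
\end{equation}
\end{theorem}

\begin{theorem}[Large odd data for IPM]\label{thm:IPM-odd}
Let $m>3/2$ and let $k\geq2$ be an integer. If $\rho_0\in H^k(\R^2)$ is
odd in $y$ and $\jp y^m\rho_0\in L^2$, then
\[
\sup_{t\geq0}\|\rho(t)\|_{H^k}^2
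+\int_0^\infty\|\partial_y\rho(t)\|_{H^k}^2\,dt<\infty,\qquad
\|u(t)\|_{L^2}\leq\|\rho(t)\|_{L^2}\leq C(1+t)^{-\frac34}.
\]
\end{theorem}

In particular, any positive vertical diffusivity turns the growth found
in \cite{KY} into decay. Oddness is what produces the boundary condition
in \eqref{eq:Burgers-intro}, and we do not claim uniform $H^2$ bounds
without it for either system.

Both proofs have three stages. A moment inequality first gives some
algebraic decay of the energy, with an exponent depending on the data.
This makes the nonlocal terms lower order, so that comparison with the
Burgers equation yields $v=o(t^{-1/2})$ from above on $y>0$, pointwise
for Navier--Stokes and in an integral sense for IPM. A linear weighted
estimate then gives the full decay rate.

Several ingredients have predecessors. Comparison with Burgers shocks was
used by Menon and Otto \cite{MO} to bound the mixing zone in Wooding's
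reduced fingering model \cite{Wooding}, which has no nonlocal remainder.
The $L^r$ estimates for $v$, and the form of the pressure used in them,
follow Cao and Wu \cite{CW}. Self-similar Gaussian weights go back to
\cite{EK}, and their use for odd vorticity in \eqref{eq:NS} is due to
\cite{PZ}. We also use the classical arguments of Hopf \cite{Hopf} and
Nash \cite{Nash}.

Section~\ref{sec:NS} proves Theorem~\ref{thm:NS} and
Corollary~\ref{cor:half}, and contains the lemmas common to both systems.
Section~\ref{sec:IPM} proves the two theorems on IPM.

We write $\jp y=(1+y^2)^{1/2}$, and subscripts $t,x,y$ denote
derivatives. The symbol $\|\cdot\|$ denotes the $L^2$ norm in all spatial
variables on which a function depends. In a mixed norm the inner norm is
the one written on the right. Constants may depend on the data, but not
on time.

\section{Uniform bounds and decay for Navier--Stokes}\label{sec:NS}

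We first reduce Theorem~\ref{thm:NS} to a one-sided bound on the vertical
velocity, Proposition~\ref{prop:one-sided}. The last three subsections
prove that bound.

\subsection{The \texorpdfstring{$H^k$}{Hk} energy estimate}

One-dimensional interpolation gives
\begin{equation}\label{eq:aniso}
\begin{gathered}
\|f\|_{L^2_xL^\infty_y}^2\leq2\|f\|\|f_y\|,\qquad
\|f\|_{L^2_yL^\infty_x}^2\leq2\|f\|\|f_x\|,\\
\|f\|_{L^\infty}^4\leq C\|f\|\|f_x\|\|f_y\|\|f_{xy}\|.
\end{gathered}
\end{equation}
We also need the trilinear estimate
\begin{equation}\label{eq:tri}
\left|\int_{\R^2}q_y\,fg\right|
\leq C\|\nabla q\|\bigl(\|f\|\|f_y\|\|g\|\|g_y\|\bigr)^{\frac12}.
\end{equation}
To prove it, use $\dot H^{1/2}$ duality on each vertical line, together
with the trace inequality
$\|q(x,\cdot)\|_{\dot H^{1/2}}\leq C\|\nabla q\|$ and the one-dimensional
product estimate
\[
\|fg\|_{\dot H^{1/2}}
\leq\|f\|_{L^\infty}\|g\|_{\dot H^{1/2}}
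+\|g\|_{L^\infty}\|f\|_{\dot H^{1/2}}
\leq C\bigl(\|f\|_{L^2}\|f'\|_{L^2}\|g\|_{L^2}\|g'\|_{L^2}\bigr)^{\frac12}.
\]
H\"older's inequality in $x$ then gives \eqref{eq:tri}.

\begin{lemma}\label{lem:Hk}
Let $F=u$ for a smooth solution of \eqref{eq:NS}, or $F=\rho$ for a
smooth solution of \eqref{eq:IPM}. For every integer $k\geq1$,
\[
\frac d{dt}\|\nabla^kF\|^2+\|\nabla^kF_y\|^2
\leq C_k\bigl(\|u\|_{L^\infty}^2+\|F\|_{L^\infty}^2\bigr)\|\nabla^kF\|^2.
\]
\end{lemma}

\begin{proof}
Let $|\alpha|=k$ and $H=\partial^\alpha F$. Since $u^1_x=-v_y$, the
commutator $\partial^\alpha(u\cdot\nabla F)-u\cdot\nabla H$ is a linear
combination of terms $\partial^\mu A_y\,\partial^{\mu'}B$, where
$|\mu|+|\mu'|=k$ and $A,B$ are components of $u$ or $F$. Insert a smooth
homogeneous cutoff that separates the region where $A$ has the higher
frequency from the region where $B$ does. This gives
\[
\partial^\mu A_y\,\partial^{\mu'}B
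=\Pi_1(|\nabla|^kA_y,B)+\partial_y\Pi_2(A,|\nabla|^kB)
-\Pi_2(A,|\nabla|^kB_y),
\]
where $\Pi_1,\Pi_2$ are bilinear multipliers whose symbols are
homogeneous of degree zero and smooth on $\R^4\setminus\{0\}$. By the
Coifman--Meyer theorem \cite{CM}, such multipliers map
$L^2\times L^\infty$ and $L^\infty\times L^2$ to $L^2$. In both systems,
the $L^2$ norm of a derivative of $u$ is at most that of the same
derivative of $F$. Pairing with $H$ and integrating the middle term by
parts, we obtain the bound
$C(\|u\|_{L^\infty}+\|F\|_{L^\infty})\|\nabla^kF\|\|\nabla^kF_y\|$.
The pressure in \eqref{eq:NS} does not contribute, and Young's inequality
completes the proof.
\end{proof}

For the rest of this section set $E=\|u\|^2$ and
$D=\|u_y\|=\|\nabla u^1\|$. Then
\begin{equation}\label{eq:basic}
E'=-2D^2,\qquad\frac d{dt}\|\omega\|^2=-2\|\omega_y\|^2,\qquad
\|\omega(t)\|_{L^4}\leq\|\omega_0\|_{L^4}.
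\end{equation}
In particular $u$ is bounded in $W^{1,4}\subset C^{1/2}$, uniformly in
time. By \eqref{eq:aniso} and Lemma~\ref{lem:Hk}, smooth solutions are
global. They inherit \eqref{eq:sym}, so $v$ and $\omega$ are odd in $y$.

We may assume that the data belong to every Sobolev space. Indeed, radial
mollification preserves the symmetry. Our constants depend only on the
norms in the hypotheses and on the number $X$ in Lemma~\ref{lem:far},
and these can be bounded uniformly along the mollified data. By
\eqref{eq:aniso}, solutions with $F\in L^\infty_tH^2$ and
$F_y\in L^2_tH^2$ have $\nabla F,\nabla u\in L^1_tL^\infty$ on bounded
time intervals. The usual $L^2$ difference estimate therefore gives
convergence of the approximations and uniqueness. The derivatives of
order $k$ solve a transport--diffusion equation with Lipschitz drift and
a source in $L^1_tL^2$, which gives continuity in $H^k$. The same remarks
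apply to \eqref{eq:IPM}.

It is enough to prove
\begin{equation}\label{eq:goal}
\bigl\|\jp{y/\sqrt{1+t}}^{\frac32}\omega(t)\bigr\|\leq C(1+t)^{-\frac34}.
\end{equation}
Indeed, Hardy's inequality for the odd stream function gives
$\|u\|\leq2\|y\omega\|$, as in \cite{PZ}, and \eqref{eq:NS-decay}
follows. Moreover, \eqref{eq:aniso} implies
\begin{equation}\label{eq:dyadic}
\int_t^{2t}\|f\|_{L^\infty}^2\,ds
\leq Ct^{\frac12}\sup_{[t,2t]}\bigl(\|f\|\|f_x\|\bigr)^{\frac12}
\left(\int_t^{2t}\|f_y\|^2ds\int_t^{2t}\|f_{xy}\|^2ds\right)^{\frac14}.
\end{equation}
For $f=u$, the right-hand side is at most $Ct^{-1/4}$ by
\eqref{eq:basic} and \eqref{eq:goal}. Thus
$\|u\|_{L^\infty}\in L^2(0,\infty)$, and Lemma~\ref{lem:Hk} gives
\eqref{eq:NS-bound}.

\subsection{Weighted decay of a transported scalar}

Let $u=(u^1,v)$ be a smooth bounded divergence-free field with the
symmetry \eqref{eq:sym}, and let $f$ be an odd solution of
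\begin{equation}\label{eq:scalar}
f_t+u\cdot\nabla f=f_{yy}.
\end{equation}
Set $\Omega_t=\{y>0,\ |x|>b(t)\}$, where either $b\equiv0$, or $b>0$ and
$b'\geq\|u^1\|_{L^\infty}$.

\begin{lemma}\label{lem:weighted}
Let $m>3/2$. Suppose that $v\leq a(t)+V(t,y)$ on $\Omega_t$, with
$a,V\geq0$, and put $\beta=a^2+\|V\|^4$. For every continuous function
$\theta(t)\in(0,1]$,
\[
\bigl\|\jp{y/\sqrt{1+t}}^{\frac32}f(t)\bigr\|_{L^2(\Omega_t)}
\leq C_m\mathcal E(t)(1+t)^{-\frac34}\|\jp y^mf_0\|_{L^2(\Omega_0)},
\]
where $\mathcal E(t)=\exp\int_0^t\bigl(\frac{\theta}{1+s}
+C\theta^{-3}\beta\bigr)\,ds$ and $C$ is absolute.
\end{lemma}

\begin{proof}
With an even dyadic partition of unity in $y$, write $f=\sum_{j\geq0}f_j$,
where $f_j$ solves \eqref{eq:scalar} with data supported in
$\{\jp y\approx2^j\}$. Put $\tau=t+4^j$ and $W=e^{y^2/(8\tau)}f_j$.
The following computation is justified by truncating the weight, and its
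norms are taken over $\Omega_t$. The lateral boundary terms have a
favorable sign, so
\[
\frac12\frac d{dt}\|W\|^2+\mathcal Q
\leq\int_{\Omega_t}\frac{yv}{4\tau}W^2,\qquad
\mathcal Q=\|W_y\|^2+\Bigl\|\frac y{4\tau}W\Bigr\|^2.
\]
Since $W=0$ on $y=0$, the first odd eigenvalue of the harmonic oscillator
gives $\mathcal Q\geq\frac3{4\tau}\|W\|^2$. By \eqref{eq:aniso}, the
right-hand side is at most
\[
\mathcal Q^{\frac12}\bigl(a\|W\|
+\sqrt2\,\|V\|\|W\|^{\frac12}\mathcal Q^{\frac14}\bigr)
\leq\theta\mathcal Q+C\theta^{-3}\beta\|W\|^2.
\]
Hence $\|W(t)\|\leq\mathcal E(t)(4^j/\tau)^{3/4}\|W(0)\|$. We have
$\|W(0)\|\leq C_m2^{-jm}\|\jp y^mf_0\|$ and
$\jp{y/\sqrt{1+t}}^{3/2}\leq C(\tau/(1+t))^{3/4}e^{y^2/(8\tau)}$.
The contribution of $f_j$ therefore carries the summable factor
$2^{j(3/2-m)}$.
\end{proof}

The main estimate of this section is the following.

\begin{proposition}\label{prop:one-sided}
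Under the hypotheses of Theorem~\ref{thm:NS}, there are
$\varepsilon,C>0$ such that
\[
v(t,x,y)\leq C(1+t)^{-\frac12-\varepsilon}
\qquad\text{for all }t\geq0,\ x\in\R,\ y>0.
\]
\end{proposition}

Granting it, apply Lemma~\ref{lem:weighted} to $\omega$ with $b\equiv0$,
$V=0$ and $\theta=(1+t)^{-\varepsilon/3}$. Then $\mathcal E$ is bounded.
This proves \eqref{eq:goal}, and hence Theorem~\ref{thm:NS}.

\subsection{An \texorpdfstring{$L^1$}{L1} bound for the vorticity}

The Reynolds number of a jet is controlled by its circulation. Our
hypotheses do not imply $\omega_0\in L^1$. We show instead that the
vorticity at large $|x|$ decays before the large part of the flow
reaches it.

\begin{lemma}\label{lem:far}
There is a function $b(t)>0$ such that
\begin{equation}\label{eq:far}
\|\omega(t)\|_{L^2(|x|>b(t))}\leq C(1+t)^{-\frac23},\qquad
\|\omega(t)\|_{L^1(|x|<b(t))}\leq C.
\end{equation}
\end{lemma}

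\begin{proof}
Set $b(t)=X+\int_0^t\|u^1\|_{L^\infty}ds$, with $X\geq1$ chosen below. By
\eqref{eq:aniso}, $\|u^1\|_{L^\infty}\leq CD^{1/2}\|\omega_y\|^{1/4}$.
Thus \eqref{eq:basic} gives $b(t)\leq X+Ct^{5/8}$.

Let $n(t)=\|\jp{y/\sqrt{1+t}}^{3/2}\omega\|_{L^2(\Omega_t)}$. Since
$v_x=u^1_y-\omega$,
\[
\sup_{|x|>b}v^2\leq2\int_{|x|>b}|v|\bigl(|\omega|+|u^1_y|\bigr)\,dx.
\]
Lemma~\ref{lem:weighted} therefore applies with $a=0$ and
$\beta\leq C(n^2+D^2)$. Taking $\theta=1/12$ gives
\[
n(t)\leq C_1\|\jp y^m\omega_0\|_{L^2(|x|>X)}(1+t)^{-\frac23}
\exp\left(C_1\int_0^tn^2\,ds\right),
\]
with $C_1$ independent of $X$. Fix $X$ so large that the tail norm is
small in terms of $C_1$. A continuity argument gives
$\int_0^\infty n^2\,dt\leq1$, and hence $n(t)\leq C(1+t)^{-2/3}$.

Let $\zeta(s)=\min\{1,(2-|s|)_+\}$. The function $|\omega|$ is a
subsolution of \eqref{eq:scalar}, and $|u^1|\leq b'$. Cauchy--Schwarz in
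both variables yields
\[
\frac d{dt}\int_{\R^2}\zeta(x/b)|\omega|
\leq\frac{3b'}b\int_{b<|x|<2b}|\omega|
\leq C\frac{b'}{\sqrt b}(1+t)^{\frac14}n(t)
\leq C(\sqrt b\,)'(1+t)^{-\frac5{12}}.
\]
The last expression is integrable on $(0,\infty)$, as one sees by
integrating by parts and using $\sqrt b\leq C(1+t)^{5/16}$. The initial
value is at most $CX^{1/2}\|\jp y^m\omega_0\|$.
\end{proof}

From now on in this section, $V(t,y)=\sup_x|v(t,x,y)|$. For
$L\in(0,\infty]$, write $v_x=-\omega\mathbf 1_{\{|x|<b,\,|y|<L\}}+h$.
For each $y$,
\[
V^2\leq2V\mathbf 1_{\{|y|<L\}}\int_{|x|<b}|\omega|\,dx
+2\|v\|_{L^2_x}\|h\|_{L^2_x}.
\]
Hence $V\leq V_1+V_2$, where $V_1\geq0$ is supported in $|y|\leq L$ and
\begin{equation}\label{eq:envelope}
\|V_1\|_{L^1}\leq C,\qquad
\|V_2\|^2\leq CE^{\frac12}
\bigl(D+(1+t)^{-\frac23}+\|\omega\|_{L^2(|y|>L)}\bigr).
\end{equation}
The constants do not depend on $L$. For $L=\infty$ we have
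$\|V_2\|^4\in L^1(0,\infty)$, and for any $G\in H^1$,
\begin{equation}\label{eq:form}
\int_{\R^2}VG^2
\leq C\|G\|\|G_y\|+C\|V_2\|\|G\|^{\frac32}\|G_y\|^{\frac12}
\leq C\|G\|\|G_y\|+C\|V_2\|^2\|G\|^2.
\end{equation}

\subsection{Preliminary decay of the velocity}

The next lemma converts a bound on vertical spreading into algebraic
decay. Its constant $K$ need not be small.

\begin{lemma}\label{lem:moment}
Let $f$ be a smooth scalar or vector function on $[0,T]\times\R^2$, and
put $e=\|f\|^2$ and $d=\|f_y\|$. Suppose that $e\in C^1$, $e'=-2d^2$,
$e(0)\leq K$ with $K\geq1$, and
\[
\mu(t):=\int_{\R^2}|y||f(t)|^2
\leq K(1+t)^{\frac13}+K\int_0^te^{\frac12}d\,ds.
\]
Then $e(t)\leq2K(1+t)^{-\kappa}$ on $[0,T]$, where $\kappa\in(0,1/6]$
depends only on $K$.
\end{lemma}

\begin{proof}
Splitting at $|y|=R$ gives $e\leq4Re^{1/2}d+\mu/R$ for every $R>0$. Hence
$e^{3/2}\leq16\mu d$. Suppose that $t$ is the first time at which
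$e(t)=2K(1+t)^{-\kappa}$. Then
\[
\int_0^t(1+s)^{-\frac12}e\,ds\leq3(1+t)^{\frac12}e(t),\qquad
\int_0^t(1+s)^{\frac12}d^2\,ds\leq(1+t)^{\frac12}e(t),
\]
where the second inequality follows from the first and $e'=-2d^2$ by
integration by parts. Cauchy--Schwarz gives
$\mu(t)\leq3K(1+t)^{1/2}e(t)$. Therefore
$e'(t)\leq-e(t)/[1152K^2(1+t)]$. At a first contact, however,
$e'(t)\geq-\kappa e(t)/(1+t)$. This is impossible if
$\kappa<1/(1152K^2)$.
\end{proof}

To apply the lemma to $u$ we need two pressure estimates:
\begin{equation}\label{eq:pressure}
\|p\|\leq CE^{\frac12}D,\qquad
\|p\|_{L^r}\leq C_r\|v\|_{L^r}D\quad(2<r<\infty).
\end{equation}
For the first, write
$-\Delta p=\partial_x^2(u^1)^2+2\partial_{xy}(u^1v)+\partial_y^2v^2$.
The first term is handled by $\|u^1\|_{L^4}^2\leq C\|u^1\|\|\nabla u^1\|$.
The other two are handled by duality, using \eqref{eq:tri} with
$q=\partial_j\Delta^{-1}\phi$ for a test function $\phi$. The second
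estimate follows from the identity $-\Delta p=2\nabla\cdot(vu_y)$ and the
embedding $\dot W^{1,2r/(r+2)}\subset L^r$.

The initial moment is finite. Indeed, let $\psi$ be the odd initial
stream function, and let a hat denote the Fourier transform in $x$. For
$\xi\neq0$, $\hat\psi_{yy}-\xi^2\hat\psi=\hat\omega_0$ on $y>0$, with
$\hat\psi(\xi,0)=0$. The Green function is bounded by $\min\{y,y'\}$, so
$|\hat\psi|\leq\int_0^\infty y|\hat\omega_0|\,dy$. Multiplying the
equation by $y\overline{\hat\psi}$ gives
\[
\int_0^\infty y\bigl(|\hat\psi_y|^2+\xi^2|\hat\psi|^2\bigr)\,dy
\leq\left(\int_0^\infty y|\hat\omega_0|\,dy\right)^2.
\]
Since $m>3/2$, we obtain
$\int|y||u_0|^2\leq C\|\jp y^m\omega_0\|^2$.

Now let $\chi=\min\{|y|,R\}$. By \eqref{eq:form}, \eqref{eq:envelope}
and \eqref{eq:pressure},
\[
\frac d{dt}\int_{\R^2}\chi|u|^2
\leq\int_{\R^2}|v|\bigl(|u|^2+2|p|\bigr)+2E^{\frac12}D
\leq CE^{\frac12}D+C(1+t)^{-\frac23}.
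\]
Letting $R\to\infty$ and using Lemma~\ref{lem:moment}, we find
$\kappa\in(0,1/6]$ such that
\begin{equation}\label{eq:energy-decay}
E(t)+\int_t^\infty D^2\,ds\leq C(1+t)^{-\kappa}.
\end{equation}

We next estimate $v$ in $L^r$, for $4\leq r<\infty$. Put
$G=|v|^{r/2}$ and $Y=\|v\|_{L^r}^r$. Testing the equation for $v$ with
$|v|^{r-2}v$, and integrating the pressure term by parts, gives
\[
Y'+c_r\|G_y\|^2\leq C_r\|p\|_{L^r}^2Y^{1-\frac2r}\leq C_rD^2Y.
\]
H\"older's inequality, the bound on $\|v\|$, and \eqref{eq:form} give
\[
c_rY^{1+\frac1{r-2}}\leq\int_{\R^2}|v|^{r+1}
\leq CY^{\frac12}\|G_y\|+C\|V_2\|^2Y.
\]
Thus $Y'+c_rY^{1+2/(r-2)}\leq C_r(D^2+\|V_2\|^4)Y$. The coefficient on
the right is integrable in time, and so
\begin{equation}\label{eq:Lr}
\|v(t)\|_{L^r}\leq C_r(1+t)^{-\frac12+\frac1r}.
\end{equation}
A function $g$ on $\R^2$ or $\R^2_+$ with bounded $C^{1/2}$ seminorm
satisfies
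\begin{equation}\label{eq:holder}
\|g\|_{L^\infty}\leq C_r\|g\|_{L^r}^{r/(r+4)},
\end{equation}
because $|g|\geq\frac12\|g\|_{L^\infty}$ on a set of area at least
$c\|g\|_{L^\infty}^4$. Consequently,
\begin{equation}\label{eq:almost}
\|v(t)\|_{L^\infty}\leq C_\varepsilon(1+t)^{-\frac12+\varepsilon}
\qquad\text{for every }\varepsilon>0.
\end{equation}

\subsection{Comparison with the Burgers equation}

Estimate \eqref{eq:almost} is still weaker than
Proposition~\ref{prop:one-sided}. To cross the exponent $1/2$, we compare
$v$ with a Burgers solution on a time interval of the form
$[T,T^{1+8\varepsilon}]$. This is long enough for that solution to lose
its mass, and short enough for the pressure to be negligible.

\begin{proof}[Proof of Proposition~\ref{prop:one-sided}]
Let $0<\varepsilon\leq1/8$ be fixed below. Since $v$ is bounded, we need
only consider large $t$. Put $S=t^{1/(1+8\varepsilon)}$, and choose
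$T\in[S,2S]$ with $D(T)^2\leq E(S)/S$. Then
$t-T\approx t\approx T^{1+8\varepsilon}$. Set $L=T^{1/2+2\varepsilon}$.

We first locate the vorticity at time $T$. Split $\omega_0$ at $|y|=L/2$
and evolve both parts by \eqref{eq:scalar}. The outer part has $L^2$ norm
at most $CL^{-m}\leq CT^{-3/4}$. For the inner part $f$ and
$\lambda=T^{-1/2}$,
\[
\frac d{ds}\|e^{\lambda y}f\|
\leq\bigl(\lambda\|v\|_{L^\infty}+\lambda^2\bigr)\|e^{\lambda y}f\|.
\]
By \eqref{eq:almost}, this gives
$\|f(T)\|_{L^2(y>L)}\leq C\exp(-\frac12T^{2\varepsilon}
+C_\varepsilon T^\varepsilon)$. By oddness,
$\|\omega(T)\|_{L^2(|y|>L)}\leq C_\varepsilon T^{-3/4}$. Thus
\eqref{eq:envelope} and \eqref{eq:energy-decay} give
$\|V_2(T)\|^2\leq C_\varepsilon T^{-1/2-\kappa}$.

Put $\delta_0=T^{-1/2-\kappa/2}$ and $U_0(y)=(V(T,y)-\delta_0)_+$ for
$y\geq0$. Since $U_0\leq V_1+V_2^2/\delta_0$, for large $T$ we have
\begin{equation}\label{eq:U0}
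\int_0^\infty U_0\leq C,\qquad
\int_L^\infty U_0\leq C_\varepsilon T^{-\frac\kappa2},\qquad
a:=\|U_0\|_{L^\infty}\leq C_\varepsilon T^{-\frac12+\varepsilon}.
\end{equation}
The first constant does not depend on $\varepsilon$. For $s\geq0$ define
\[
h_0(y)=\exp\left(\frac12\int_{|y|}^\infty U_0\right),\qquad
h(s)=e^{s\partial_y^2}h_0,\qquad U=-2h_y/h.
\]
Then $U_s+UU_y=U_{yy}$, and $U(0,y)=U_0(y)$ for $y>0$. The function $h$
is even and nonincreasing in $|y|$, so $U\geq0$ for $y\geq0$. Since
$1\leq h\leq C$ and $|h_0'|\leq Ca$, the heat kernel bounds give
\[
\|U_y(s)\|_{L^\infty}\leq Cs^{-\frac12}\min\{a,s^{-\frac12}\}.
\]
As $a^2t\leq C_\varepsilon T^{10\varepsilon}$, there is a constant $A$
independent of $\varepsilon$ such that
\begin{equation}\label{eq:amplification}
J(s):=\exp\left(\int_0^s\|U_y\|_{L^\infty}\,ds'\right)
\leq C_\varepsilon T^{A\varepsilon},\qquad0\leq s\leq t-T.
\end{equation}
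Also, \eqref{eq:U0} gives $0\leq h_0-1\leq
C\mathbf 1_{\{|y|\leq L\}}+C_\varepsilon T^{-\kappa/2}$. Therefore
\begin{equation}\label{eq:U-decay}
\|U(t-T)\|_{L^\infty}
\leq C_\varepsilon\bigl(Lt^{-1}+T^{-\frac\kappa2}t^{-\frac12}\bigr)
\leq C_\varepsilon t^{-\frac12}
\bigl(T^{-2\varepsilon}+T^{-\frac\kappa2}\bigr).
\end{equation}

On $y>0$, consider $z(s,x,y)=v(T+s,x,y)-U(s,y)-\delta_0J(s)$. It is
nonpositive at $s=0$ and on $y=0$, and it satisfies
\[
z_s+u\cdot\nabla z-z_{yy}
=-p_y-zU_y-\delta_0(JU_y+J')\leq-p_y-zU_y.
\]
Test with $z_+^{r-1}$, integrate the pressure term by parts, and absorb
the derivative into the dissipation. This yields
\[
\frac d{ds}\|z_+\|_{L^r}^2
\leq2\|U_y\|_{L^\infty}\|z_+\|_{L^r}^2+r\|p\|_{L^r}^2.
\]
By \eqref{eq:pressure}, \eqref{eq:energy-decay}, \eqref{eq:Lr} and
\eqref{eq:amplification},
\[
\|z_+(t-T)\|_{L^r}
\leq C_{r,\varepsilon}T^{-\frac12+\frac1r-\frac\kappa2+A\varepsilon}.
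\]
The function $g=(v(t)-\|U(t-T)\|_{L^\infty}-\delta_0J(t-T))_+$ is at most
$z_+(t-T)$, and its $C^{1/2}$ seminorm is at most that of $v(t)$. Hence
\eqref{eq:holder} applies to $g$. Now fix $\varepsilon$ with
$(A+4)\varepsilon\leq\kappa/8$, and then fix $r$ sufficiently large.
Since $t^{1/2}\approx T^{1/2+4\varepsilon}$, we obtain
\[
\|g\|_{L^\infty(\R^2_+)}+\delta_0J(t-T)\leq Ct^{-\frac12}T^{-\frac\kappa4}.
\]
Together with \eqref{eq:U-decay}, this gives
$v(t)\leq Ct^{-1/2}T^{-2\varepsilon}\leq Ct^{-1/2-\varepsilon}$ on $y>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:half}]
The reflection \eqref{eq:sym} of $u_0$ is divergence free and belongs to
$H^2(\R^2)$. If $\omega_0\in C_c^\infty(\R^2_+)$, it belongs to every
$H^k(\R^2)$. The solution given by Theorem~\ref{thm:NS} is symmetric, so
its restriction to $y>0$ satisfies the boundary conditions.
\end{proof}

\section{Uniform bounds and decay for IPM}\label{sec:IPM}

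We prove Theorems~\ref{thm:IPM-general} and \ref{thm:IPM-odd}, again for
smooth solutions. Oddness is used only in the last subsection. Darcy's
law gives $\Delta p=-\rho_y$, and hence
\begin{equation}\label{eq:Darcy}
\|\nabla p\|\leq\|\rho\|,\qquad\|\nabla^2p\|=\|\rho_y\|,\qquad
\frac d{dt}\|\rho\|^2=-2\|\rho_y\|^2.
\end{equation}
All $L^r$ norms of a solution of \eqref{eq:scalar} are nonincreasing.

\subsection{The \texorpdfstring{$H^1$}{H1} energy estimate}

Differentiating the density equation gives
\[
\frac12\frac d{dt}\|\nabla\rho\|^2+\|\nabla\rho_y\|^2
=\int_{\R^2}\bigl(\rho_y|\nabla\rho|^2+p_{xx}\rho_x^2
+2p_{xy}\rho_x\rho_y+p_{yy}\rho_y^2\bigr).
\]
Since $p_{xx}=-\rho_y-p_{yy}$, the term $\rho_y\rho_x^2$ cancels. The
right-hand side becomes
\[
\int_{\R^2}\bigl(\rho_y^3+p_{yy}(\rho_y^2-\rho_x^2)
+2p_{xy}\rho_x\rho_y\bigr).
\]
For the first term we use
$\|\rho_y\|_{L^4}^2\leq C\|\rho_y\|\|\nabla\rho_y\|$. For the others we
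use \eqref{eq:tri} with $q=p_y$ and $q=p_x$, and then \eqref{eq:Darcy}.
Each term is at most $C\|\rho_y\|\|\nabla\rho\|\|\nabla\rho_y\|$, so
\[
\frac d{dt}\|\nabla\rho\|^2+\|\nabla\rho_y\|^2
\leq C\|\rho_y\|^2\|\nabla\rho\|^2.
\]
Gronwall's inequality proves \eqref{eq:IPM-H1}. By \eqref{eq:aniso},
$\|\rho\|_{L^\infty}$ and $\|u\|_{L^\infty}$ belong to $L^4(0,\infty)$.
Lemma~\ref{lem:Hk} then gives global existence in $H^k$.

Assume from now on that $\jp y^m\rho_0\in L^2$, with $m>3/2$. The
weighted energy inequality
$\frac d{dt}\|\jp y^m\rho\|\leq C(1+\|v\|_{L^\infty})\|\jp y^m\rho\|$
shows that $\|\jp y^m\rho(t)\|\leq C_T$ for $t\leq T$. Since
$\sup_x\rho^2\leq2\|\rho\|_{L^2_x}\|\rho_x\|_{L^2_x}$, H\"older's
inequality gives
\begin{equation}\label{eq:tail}
\int_{|y|>R}\sup_x|\rho(t,x,y)|\,dy\leq C_T\jp R^{-\frac14},
\qquad t\leq T,\quad R\geq0.
\end{equation}

\subsection{Decay of the energy}

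We separate the small values of the density, which are barely displaced,
from the large values, which occupy a set of limited area. For
$0<c\leq1$, write $\rho=f+g$, where $f$ and $g$ solve \eqref{eq:scalar}
and $f_0=c\tanh(\rho_0/c)$. Since $|s-\tanh s|\leq|s|^{5/3}$,
\[
\|f(t)\|_{L^\infty}\leq c,\qquad\|f(t)\|\leq\|\rho_0\|,\qquad
\|g(t)\|_{L^{6/5}}\leq Cc^{-\frac23}.
\]
With $\chi=\min\{|y|,R\}$,
\[
\frac d{dt}\int_{\R^2}\chi f^2
\leq\int_{\R^2}|v|f^2+2\|f\|\|f_y\|
\leq c\|\rho_0\|^2+2\|f\|\|f_y\|.
\]
Thus Lemma~\ref{lem:moment} applies to $f$ on $[0,1/c]$, with $K$
independent of $c$. It gives $\kappa_0>0$ such that
$\|f(t)\|^2\leq Cc^{\kappa_0}$ for all $t\geq1/c$.

On the other hand,
\[
\|\rho\|_{L^6}^6
\leq\int_\R\sup_x|\rho|^3\,dy\int_\R\sup_y|\rho|^3\,dx
\leq9\|\rho\|_{L^4}^4\|\rho_x\|\|\rho_y\|
\leq C\|\rho\|^2\|\rho_x\|^2\|\rho_y\|^2.
\]
This is integrable in time by \eqref{eq:IPM-H1} and \eqref{eq:Darcy}.
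Monotonicity of the $L^6$ norm gives $\|\rho(t)\|_{L^6}\leq Ct^{-1/6}$.
Hence, for $t\geq1/c$,
\[
\|\rho(t)\|^2\leq\|\rho\|\|f\|+\|\rho\|_{L^6}\|g\|_{L^{6/5}}
\leq C\bigl(c^{\frac{\kappa_0}2}+t^{-\frac16}c^{-\frac23}\bigr).
\]
Choosing $c=t^{-1/8}$ for $t\geq1$, we obtain $\kappa>0$ such that
\begin{equation}\label{eq:IPM-energy}
\|\rho(t)\|^2+\int_t^\infty\|\rho_y\|^2\,ds\leq C(1+t)^{-\kappa}.
\end{equation}

\subsection{The horizontal maximum of the density}

For $\sigma=\pm1$, set
\[
V(t,y)=\sup_x\bigl(-\sigma\rho(t,x,y)\bigr)\geq0,\qquad
Q(t,y)=\sup_x|p_y(t,x,y)|.
\]
By \eqref{eq:aniso} and \eqref{eq:Darcy},
\begin{equation}\label{eq:Q}
\|Q\|^2\leq2\|\rho\|\|\rho_y\|,\qquad
\int_0^\infty\|Q\|^4\,dt\leq C.
\end{equation}
We claim that, in the sense of distributions,
\begin{equation}\label{eq:envelope-IPM}
V_t+\sigma VV_y\leq V_{yy}+Q|V_y|.
\end{equation}
On bounded time intervals, $V$ is a supremum of functions bounded in
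$C^2$. It is therefore Lipschitz and semiconvex, and the singular part of
the measure $V_{yy}$ is nonnegative. It suffices to check
\eqref{eq:envelope-IPM} at points where $V$ is twice differentiable. If
$V=0$ there, then $V_t=V_y=0\leq V_{yy}$. Otherwise the supremum is
attained at some $x$, where
\[
\rho_x=0,\qquad V_t=-\sigma\rho_t,\qquad V_y=-\sigma\rho_y,\qquad
V_{yy}\geq-\sigma\rho_{yy}.
\]
At this point $v=-\rho-p_y=\sigma V-p_y$, which proves the claim.

Let $M(t)=\|V(t)\|_{L^1}$ and $\gamma(t)=\|Q\|\|V_y\|$. Both are finite,
by \eqref{eq:tail} and $|V_y|\leq\sup_x|\rho_y|$. Test
\eqref{eq:envelope-IPM} with $1$ and with $V$. The Burgers term vanishes
in both cases. Using $\|V\|_{L^\infty}^2\leq2\|V\|\|V_y\|$, we obtain
\[
M'\leq\gamma,\qquad
\frac d{dt}\|V\|^2+\|V_y\|^2\leq C\|Q\|^4\|V\|^2.
\]
Nash's inequality $\|V\|^3\leq CM^2\|V_y\|$ and \eqref{eq:Q} now give
\begin{equation}\label{eq:Nash}
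\|V(t)\|^2+\int_t^\infty\|V_y\|^2\,ds
\leq Ct^{-\frac12}\sup_{[t/2,t]}M^2.
\end{equation}
Let $M^*(t)=\sup_{[0,t]}M$. For $t\geq1$, \eqref{eq:IPM-energy} and
\eqref{eq:Q} give $\int_t^{2t}\|Q\|^2\,ds\leq Ct^{1/2-\kappa}$. By
\eqref{eq:Nash} and Cauchy--Schwarz,
\[
M^*(2t)-M^*(t)\leq\int_t^{2t}\gamma\,ds\leq Ct^{-\frac\kappa2}M^*(t).
\]
This inequality is linear in $M^*$, and its coefficients are summable
over dyadic times. Since $M^*(1)\leq C$ by \eqref{eq:tail},
\begin{equation}\label{eq:mass}
M(t)\leq C,\qquad\int_T^\infty\gamma\,dt\leq CT^{-\frac\kappa2}
\quad(T\geq1).
\end{equation}

We can now complete the proof of Theorem~\ref{thm:IPM-general}. For
$t\geq1$, \eqref{eq:Nash} and \eqref{eq:mass}, used for both signs
$\sigma$, give $\int_t^{2t}\|\rho\|_{L^\infty}^2\,ds\leq C$. The maximum
principle then yields $\|\rho(t)\|_{L^\infty}\leq C(1+t)^{-1/2}$. For
$0<\theta<1$, interpolation gives
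$\|\nabla p\|_{L^\infty}\leq
C_\theta\|\rho_y\|^{1-\theta}\|\nabla p\|_{H^2}^\theta$. Since
$\|\nabla^3p\|=\|\nabla\rho_y\|$, it follows from \eqref{eq:IPM-H1} and
\eqref{eq:IPM-energy} that
\[
\int_t^{2t}\|\nabla p\|_{L^\infty}^2\,ds
\leq C_\theta t^{\theta-\kappa(1-\theta)}\leq C
\]
for small $\theta$. Thus
$\int_0^t(\|\rho\|_{L^\infty}^2+\|u\|_{L^\infty}^2)\,ds\leq C\log(2+t)$,
and Lemma~\ref{lem:Hk} gives the last bound in \eqref{eq:IPM-general}.

\subsection{Loss of mass and closure of the estimates}

Suppose finally that $\rho_0$ is odd in $y$. By uniqueness, $\rho$ and
$v$ remain odd and $u^1$ remains even. Take $\sigma=1$, so that
$V(t,0)=0$, and replace $V$ by $V\mathbf 1_{\{y>0\}}$. The new function
satisfies \eqref{eq:envelope-IPM} on $\R$, because its corner at $y=0$ is
convex. Hence \eqref{eq:Nash} and \eqref{eq:mass} hold for it as well.

Set $\Phi(t,y)=\int_{|y|}^\infty V(t,y')\,dy'$. Integrating
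\eqref{eq:envelope-IPM} gives
\[
\Phi_t\leq\Phi_{yy}+\tfrac12\Phi_y^2+\gamma(t).
\]
This holds on the whole line, since $V(t,0)=0$ makes $\Phi_y$ continuous
at $y=0$. For $T\geq1$, the function
\[
h(t,y)=\exp\left(\frac12\Phi(t,y)-\frac12\int_T^t\gamma\,ds\right),
\qquad t\geq T,
\]
is therefore a bounded subsolution of the heat equation. By
\eqref{eq:tail}, $h(T,y)\leq1+C_T\jp y^{-1/4}$, and so
$h(t,0)\leq1+C_T(t-T)^{-1/8}$. Using \eqref{eq:mass}, we find
\[
M(t)=\Phi(t,0)\leq CT^{-\frac\kappa2}+C_T(t-T)^{-\frac18}.
\]
Thus $M(t)\to0$, at a rate that depends only on the norms of the data. By
\eqref{eq:Nash}, $t\|V(t)\|^4\to0$.

On $y>0$ we have $v\leq V+Q$, and
$\int_0^t\|V+Q\|^4\,ds=o(\log t)$ by \eqref{eq:Q}.
Lemma~\ref{lem:weighted}, with $b\equiv0$, $a=0$ and $\theta=1/24$, gives
$\|\rho(t)\|\leq C(1+t)^{-2/3}$. Together with \eqref{eq:aniso} and
\eqref{eq:IPM-H1}, this improves the bound on the drift to
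\[
\Bigl\|\sup_x|v|\Bigr\|^4\leq4\|\rho\|^2\|\rho_x\|^2\leq C(1+t)^{-\frac43}.
\]
A second application of Lemma~\ref{lem:weighted}, with
$\theta=(1+t)^{-1/12}$, yields $\|\rho(t)\|\leq C(1+t)^{-3/4}$. By
\eqref{eq:Darcy}, $\int_t^\infty\|\rho_y\|^2\,ds\leq C(1+t)^{-3/2}$.
Applying \eqref{eq:dyadic} to $\rho$ and to $u$, and using
\eqref{eq:IPM-H1}, we obtain
\[
\int_t^{2t}\bigl(\|\rho\|_{L^\infty}^2+\|u\|_{L^\infty}^2\bigr)\,ds
\leq Ct^{-\frac14},\qquad t\geq1.
\]
The coefficient in Lemma~\ref{lem:Hk} is therefore integrable on
$(0,\infty)$. This gives the uniform $H^k$ bound and completes the proof
of Theorem~\ref{thm:IPM-odd}.

\end{document}
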